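\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FM}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ot}{\otimes}
\newcommand{\we}{\wedge}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\Eu}{\mathrm{Eu}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
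\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}

\title[Syzygies and Feigin-Odesskii brackets of arbitrary rank]{Jacobian syzygies and Feigin-Odesskii brackets for bundles of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every nonzero Feigin-Odesskii bracket $q_{n,k}(C)$ is given by the unique skew-symmetric matrix of quadratic syzygies of the Jacobian matrix of its Casimirs. For $k=1$ this is due to Fisher and Polishchuk. We also determine all the terms of the minimal free resolution of the cokernel of this Jacobian matrix. The bracket generates all the syzygies precisely when $k=1$ or $\gcd(n,k+1)>1$. In the other cases the resolution is obtained from that of the base ideal of one of Polishchuk's Cremona transformations, and we compute the graded Betti numbers of all these base ideals.
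\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be an elliptic curve over an algebraically closed field $\kk$ of characteristic $0$, and let $V$ be a stable bundle on $C$ of degree $n$ and rank $k$, where $1\le k\le n-2$. A point $\phi$ of the $n$-dimensional space $X=\Ext^1(V,\OO)$ gives an extension
$$0\to \OO\to E_\phi\to V\to 0.$$
The projective space $\P X$ carries the Feigin-Odesskii bracket $q_{n,k}(C)$ of \cite{FO}, \cite{P98}. (The omitted value $k=n-1$ gives the zero bracket.) We set
$$R=S(X^*)=\kk[x_1,\ldots,x_n],\qquad c=\gcd(n,k+1),\qquad e=n/c.$$

An autoequivalence of $D^b(C)$ identifies $X$ with the space of maps between two stable bundles of rank $e$. The determinant of such a map is a section of a line bundle of degree $c$. Its coordinates are forms $F_1,\ldots,F_c\in R$ of degree $e$, whose common zeros are the $\phi$ with $E_\phi$ not semistable (see Sec.\ \ref{det-sec}). That there should be $c$ Casimirs of degree $n/c$ goes back to Feigin and Odesskii \cite[Introduction]{FO}. Our subject is the $c\times n$ matrix
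$$\nabla=\Bigl(\frac{\pa F_a}{\pa x_i}\Bigr)$$
and its syzygies, that is, the vectors $v\in R^n$ with $\nabla v=0$.

For $k=1$ the $F_a$ are the equations of the largest proper secant variety of $C\subset\P^{n-1}$. In this case Fisher \cite[Thm.\ 1.1]{F-jac} proved that the syzygies are generated by the columns of a skew-symmetric matrix of quadratic forms, which fits into a self-dual resolution of length $3$. Polishchuk \cite[Thm.\ A]{P22} proved that this matrix gives $q_{n,1}(C)$. Both proofs use an explicit formula for the matrix in terms of sections of a line bundle. Our first theorem removes the restriction on $k$.

\medskip

\noindent
{\bf Theorem A}. {\it (i) Up to a scalar, there is exactly one nonzero skew-symmetric $n\times n$ matrix of quadratic forms $\Om$ with $\nabla\Om=0$. Its columns form a basis of the quadratic syzygies of $\nabla$, and there are no nonzero syzygies of smaller degree.

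\noindent
(ii) Setting $\{x_i,x_j\}=\Om_{ij}$ makes $R$ a Poisson algebra in which $F_1,\ldots,F_c$ are central. The resulting bracket on $\P X$ is a nonzero multiple of $q_{n,k}(C)$.}

\medskip

The shape of Fisher's resolution, however, does not persist for all $k$. To describe the general answer we need some notation. Given an integer $t$ with $0<t<n$ and $\gcd(n,t(t+1))=1$, put
$$m=\Bigl\lfloor \frac{n}{t+1}\Bigr\rfloor,\qquad N_j=\frac{n}{n-tj}\binom{n-tj}{j}\quad (1\le j\le m),$$
and define graded free modules
\begin{equation}\label{G-eq}
G_i=\bigoplus_{j=2}^{m}R\bigl(-i-(t-1)j\bigr)^{N_j\binom{j}{i-j}}\quad (2\le i\le 2m),\qquad G_{2m+1}=R(-n).
\end{equation}

\medskip

\noindent
{\bf Theorem B}. {\it (i) If $c\ge 2$, then the minimal free resolution of $\coker\nabla$ is
$$0\to R(-2e)^c\xrightarrow{\nabla^T}R(-e-1)^n\xrightarrow{\ \Om\ }R(-e+1)^n\xrightarrow{\ \nabla\ }R^c.$$

\noindent
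(ii) Let $c=1$. Define $l$ by $l(k+1)\equiv -1 \pmod n$, $0<l<n$, and let $t=\min(l,n-1-l)$. Then the minimal free resolution of $\coker\nabla$ has the form
$$0\to G_{2m+1}(-n)\to\cdots\to G_3(-n)\to R(-n-1)^n\oplus G_2(-n)\to R(-n+1)^n\xrightarrow{\nabla}R,$$
where the differential on the summand $R(-n-1)^n$ is $\Om$. Thus, besides the columns of $\Om$, one needs exactly $n(n-2t-1)/2$ generating syzygies, with entries of degree $2t+1$.

In particular, the columns of $\Om$ generate all the syzygies if and only if $c\ge 2$ or $k=1$.}

\medskip

For $k=1$ and odd $n$ we have $m=1$, and we recover Fisher's resolution. The first new case of (ii) is $q_{5,2}(C)$, where the resolution is
$$0\to R(-10)\to R(-9)^5\to R(-8)^{10}\to R(-6)^5\oplus R(-7)^5\to R(-4)^5\to R.$$
The additional syzygies still come from the bracket: they are contractions of $\Om$ with $1$-forms having logarithmic poles along $F_1=0$ (see Remark \ref{log-rem}).

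We deduce (ii) from a result on Cremona transformations. For $t$ as in \eqref{G-eq}, let $A$ and $B$ be stable bundles of ranks $t$ and $t+1$ with the same determinant, of degree $-n$. The maximal minors of a map $\phi:A\to B$ form a map $p(\phi):B\to\OO$, and we get a polynomial map of degree $t$ between $n$-dimensional spaces,
$$p:\Hom(A,B)\to\Hom(B,\OO).$$
After dualizing the bundles, this is the map $\wt\psi$ of \cite[Thm.\ D]{P22}, which represents a Cremona transformation from \cite{P98}. In the next statement $R$ is the ring of polynomials on $\Hom(A,B)$.

\medskip

\noindent
{\bf Theorem C}. {\it Let $I\subset R$ be the ideal generated by the coordinates of $p$. Then $\codim I\ge n/t$, and the minimal free resolution of $R/I$ has the form
$$0\to G_{2m+1}\to\cdots\to G_3\to R(-t-1)^n\oplus G_2\to R(-t)^n\to R.$$}

For $t=(n-1)/2\ge 2$ the ideal $I$ defines $\Sec^{t-1}C$ by \cite{P22}, and this is the pfaffian resolution of \cite{F-pf}. For all $t\ge 2$ the Betti numbers in Theorem C agree with those computed by Alilooee and Faridi \cite{AF} for the monomial ideal generated by $x_ix_{i+1}\cdots x_{i+t-1}$, $i\in\Z/n$. Their formula suggested the answer, but the proof uses no degeneration and applies to every $C$. We resolve $R/I$ by a quotient of the Koszul complex of $p$, and then resolve the terms of this quotient by direct images of Eagon-Northcott type complexes on $\Pic^j(C)$.

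\medskip

\noindent
{\bf Corollary D}. {\it For $k<n$, none of the three polynomial maps $\wt\phi$, $\wt\psi$, $\wt\rho$ of \cite[Thm.\ D]{P22} has a common factor, so their degrees are the exact degrees of the corresponding Cremona transformations. For $k=1$ the map $\wt\rho$ is proportional to the map $(f_1,\ldots,f_n)$ of \cite[Thm.\ B]{P22}, as expected there.}

\medskip

Indeed, each of the three maps is constructed as a map $p$ for some $t<n$, so its zero locus has codimension at least $2$. For $k=1$, the maps $\wt\rho$ and $(f_1,\ldots,f_n)$ both have degree $n-2$ and represent the same rational map.

\section{Preliminaries}

\subsection{Cones of maps between stable objects}\label{cone-sec}

We use the following standard facts (see \cite{At}, \cite[Ch.\ 14]{P03}). Every object of $D^b(C)$ is a direct sum of shifts of indecomposable sheaves. These sheaves are semistable, and they are stable exactly when their rank and degree are coprime. A stable bundle is determined by its rank and determinant. We have $\chi(E,E')=\rk E\deg E'-\deg E\rk E'$, and every element of $\SL_2(\Z)$, acting on $(\rk,\deg)$, comes from an autoequivalence. As in \cite{FO} and \cite{P98}, we will use autoequivalences to pass between different descriptions of $X$.

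Call a pair $(A,B)$ of shifts of stable sheaves {\it admissible} if $\Hom^*(A,B)$ is $n$-dimensional and concentrated in degree $0$. The basic example is $(V[-1],\OO)$. Any admissible pair can be brought to this form, with $V$ of some positive rank, by an autoequivalence that sends $B$ to $\OO$ and makes the rank of $A$ negative. For $\phi\in X=\Hom(A,B)$ consider the exact triangle
$$A\xrightarrow{\phi}B\xrightarrow{\alpha}E_\phi\xrightarrow{\beta}A[1].$$
Up to sign, the Kodaira-Spencer map of the family of cones is
$$\kappa_\phi:X\to\Ext^1(E_\phi,E_\phi),\qquad \psi\mapsto \alpha\psi\beta.$$
For an object $E$ with indecomposable summands $E_i$ put $\delta(E)=\sum_{i<j}|\chi(E_i,E_j)|$. This number is invariant under autoequivalences. By the triangle inequality, the same sum taken for any other direct sum decomposition is a lower bound for $\delta(E)$.

The second part of the next lemma is the usual estimate for Harder-Narasimhan strata.

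\begin{lem}\label{KS-lem}
(i) For $\phi\ne 0$ the image of $\kappa_\phi$ is the hyperplane orthogonal to $\id_{E_\phi}$ under Serre duality. Hence, if $E_\phi=\bigoplus E_i$ with $E_i\ne0$, then $X$ surjects onto the direct sum of any collection of blocks $\Ext^1(E_i,E_j)$ that omits at least one diagonal block.

\noindent
(ii) If $Y\subset X$ is closed and irreducible, then $\codim Y\ge\delta(E_\phi)$ for general $\phi\in Y$.
\end{lem}

\begin{proof}
We may assume that $(A,B)=(V[-1],\OO)$.

(i) The dual of $\kappa_\phi$ sends $f\in\End(E_\phi)$ to $\beta f\alpha\in\Hom(\OO,V)$. An element of its kernel preserves $\OO\subset E_\phi$, so it acts by scalars on $\OO$ and on $V$. These scalars are equal because the extension does not split. Since $\Hom(V,\OO)=0$, this element is a scalar.

(ii) For $Y=\{0\}$ both sides equal $n$. Otherwise, over a smooth dense open subset of $Y$ the Harder-Narasimhan filtrations of the $E_\phi$ form a filtration of the family by subbundles. At a point $\phi$ of this subset write $E_\phi=\bigoplus E_i$, with $E_i$ semistable of strictly decreasing slopes. Deformations along $Y$ preserve the filtration, so $T_\phi Y$ maps to zero in $\bigoplus_{i<j}\Ext^1(E_i,E_j)$. This space has dimension $\delta(E_\phi)$, and $X$ surjects onto it by (i).
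\end{proof}

Whenever $A$ and $B$ are vector bundles, we write the cone of $\phi$ as
\begin{equation}\label{cone-eq}
K[1]\oplus T\oplus Q,
\end{equation}
where $K=\ker\phi$, and $T$ and $Q$ are the torsion part and the locally free part of $\coker\phi$.

\subsection{The determinant map}\label{det-sec}

Let $E_0$ be a stable bundle of rank $(k+1)/c$ and degree $e$, and let $\Phi$ be an autoequivalence sending $E_0$ to the structure sheaf of a point. Both $\Hom^*(V[-1],E_0)$ and $\Hom^*(\OO,E_0)$ are $e$-dimensional and concentrated in degree $0$. Hence $W=\Phi(V[-1])$ and $W'=\Phi(\OO)$ are stable bundles of rank $e$. Since $\chi(W,W')=n$, the line bundle $L=\det W'\ot(\det W)^{-1}$ has degree $c$. We define
$$F=(F_1,\ldots,F_c):X=\Hom(W,W')\to H^0(C,L),\qquad \phi\mapsto\det\phi.$$
Note that $e\ge2$, because $c\le k+1<n$.

We have $F(\phi)\ne0$ if and only if all summands of $\Phi(E_\phi)$ have rank $0$, that is, $E_\phi$ is semistable. In this case the divisor of $F(\phi)$ is the support of $\Phi(E_\phi)$ counted with multiplicities, so it depends only on the isomorphism class of $E_\phi$. For $k=1$ the zero locus of $F$ is the cone over $\Sec^{\lfloor (n-1)/2\rfloor}C$. Its ideal is generated by $c$ forms of degree $e$ (see \cite{F-jac}), and the $F_a$ are such generators, since they are linearly independent by the next lemma.

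\begin{lem}\label{crit-lem}
Let $\Sigma\subset X$ be the locus where $\rk\nabla<c$.

\noindent
(i) The zero locus of $F$ has codimension $\ge c$.

\noindent
(ii) If $\phi\in\Sigma$ and $F(\phi)\neq0$, then the divisor of $F(\phi)$ is not reduced.

\noindent
(iii) One has $\codim\Sigma\ge\min(3,c+1)$. In particular, $F$ is dominant, and for $c=1$ the polynomial $F$ has no multiple factors.
\end{lem}

\begin{proof}
Suppose first that $F(\phi)=0$. In \eqref{cone-eq} we have $\rk K=\rk Q=r\ge1$ and $\deg Q-\deg K=c-\deg T$. Hence
$$\delta(E_\phi)\ge r|c-\deg T|+2r\deg T\ge r(c+\deg T).$$
By Lemma \ref{KS-lem}(ii) this proves (i), and shows that $r=1$ and $T=0$ on $F^{-1}(0)$ away from a subset of codimension $\ge c+1$ in $X$. At such a point $\phi$ has constant corank $1$, we have $L\simeq K^{-1}\ot Q$, and the derivative of the determinant is the natural map
$$X\to\Hom(K,Q)=\Ext^1(K[1],Q).$$
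It is surjective by Lemma \ref{KS-lem}(i). Thus $\Sigma\cap F^{-1}(0)$ has codimension $\ge c+1$.

Now let $X^{ss}=\{F\ne0\}$, and let $\mathcal T$ be the stack of torsion sheaves of length $c$ on $C$. The support map $\mathcal T\to S^cC$ is \'etale locally the characteristic polynomial map $[\mathfrak{gl}_c/\GL_c]\to\mathbb A^c$. The latter is smooth exactly at the regular matrices. A nonregular matrix has a multiple eigenvalue, and the nonregular locus has codimension $3$ (it is empty for $c=1$).

Consider the morphism $C\times X^{ss}\to\mathcal T$ sending $(x,\phi)$ to the translate of $\coker\phi$ by $x$. It is smooth: by Lemma \ref{KS-lem}(i) the directions along $X$ give all first order deformations that fix the determinant, while translations move the determinant. The translation map $C\times|L|\to S^cC$ is \'etale. Hence $X^{ss}\to|L|$ is smooth at $\phi$ exactly when $\coker\phi$ corresponds to a regular matrix. Since $dF_\phi(\phi)=eF(\phi)$, this smoothness is equivalent to $\phi\notin\Sigma$. This proves (ii) and (iii).
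\end{proof}

\subsection{A quadratic lifting of the bracket}

We need two properties of $q_{n,k}(C)$. Its generic rank is $n-c$ (see \cite[Prop.\ 2.5]{HP}). Its symplectic leaves are the connected components of the loci on which the isomorphism class of $E_\phi$ is constant (this was stated in \cite{FO}; see \cite[Thm.\ 1]{GM} and \cite{Ch} for proofs). We identify skew-symmetric matrices of quadratic forms with $\mathbb G_m$-invariant bivectors on $X$.

\begin{lem}\label{lift-lem}
There is a quadratic Poisson bivector $\Om$ on $X$ that induces $q_{n,k}(C)$ and satisfies $\nabla\Om=0$. Its rank is equal to $n-c$ exactly on $X\setminus\Sigma$.
\end{lem}

\begin{proof}
Choose any quadratic bivector $\Om_0$ inducing $q_{n,k}(C)$, and let $\Eu$ be the Euler vector field. For a nonzero linear combination $f$ of the $F_a$ set
$$\Om_f=\Om_0-\frac{1}{ef}\,\Eu\we\iota_{df}\Om_0.$$
This is a $\mathbb G_m$-invariant rational bivector that induces $q_{n,k}(C)$ and satisfies $\iota_{df}\Om_f=0$. If $f'$ is another such combination, then $f/f'$ is constant along the symplectic leaves. So $\iota_{d(f/f')}\Om_0$ is proportional to $\Eu$, which gives $\Om_f=\Om_{f'}$. Denote this bivector by $\Om$. It is regular on $X^{ss}$, hence everywhere if $c\ge2$, by Lemma \ref{crit-lem}(i). If $c=1$, then the hypersurface $F=0$ in $\P X$ is reduced and is a union of leaves. So $\Eu\we\iota_{dF}\Om_0$ vanishes along it, and $\Om$ is again regular.

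By \cite[Lem.\ 2.1.1]{P22}, a quadratic bivector is Poisson if it induces a Poisson bracket on $\P X$ and has a nonconstant homogeneous central polynomial. Thus $\Om$ is Poisson.

For the last assertion we follow \cite[Sec.\ 4]{F-jac}. The generic rank of $\Om$ is at least $n-c$, so its generic kernel is spanned by $dF_1,\ldots,dF_c$. Hence
$$\Om^{\we (n-c)/2}=g\cdot\iota_{dF_1\we\cdots\we dF_c}(\pa_{x_1}\we\cdots\we\pa_{x_n})$$
for a nonzero rational function $g$. Both polyvectors have coefficients of degree $n-c=c(e-1)$, so $g$ has degree $0$. It is regular outside $\Sigma$, which has codimension $\ge2$. Therefore $g$ is constant.
\end{proof}

\subsection{Bundles of ranks $t$ and $t+1$}\label{AB-sec}

In this subsection $(A,B)$ is a pair as in Theorem C and $X=\Hom(A,B)$. The cones have rank $1$ and degree $0$. The zero locus of $p$ is $Z=\{\phi\mid K\ne0\}$. Let $\wt D\subset C\times X$ be the subscheme defined by the maximal minors of the universal map $A\to B$, let $\nu:\wt D\to X$ be the projection, and let $D=\nu(\wt D)$. Thus $\phi\notin D$ if and only if the cone of $\phi$ is a line bundle, or equivalently, is indecomposable.

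\begin{lem}\label{model-lem}
Let $c=1$, let $l$ be as in Theorem B, and let $t$ be either $l$ or $n-1-l$. Then there is a pair $(A,B)$ of ranks $t$ and $t+1$ as above, and a linear isomorphism $\Ext^1(V,\OO)\simeq\Hom(A,B)$ taking the hypersurface $F=0$ to $D$.
\end{lem}

\begin{proof}
An element of $\SL_2(\Z)$ sending $(k+1,n)$ to $(1,0)$ sends $(1,0)$ to $(a,-n)$, where $a$ can be any solution of $a(k+1)\equiv1\pmod n$. Take $a=n-l$, and apply a corresponding autoequivalence to $(V[-1],\OO)$. We get an admissible pair $(A,B)$ of ranks $n-1-l$ and $n-l$, both of degree $-n$. After an even shift $B$ is a bundle, and then so is $A$, since $\Hom(A,B)\ne0$. Twisting by a line bundle of degree $0$ makes the determinants equal.

For $t=l$ start instead with the pair $(\OO[-1],V^\vee)$, whose cones are the $E_\phi^\vee$. Use the element of $\SL_2(\Z)$ sending $(k+1,-n)$ to $(1,0)$ and $(-1,0)$ to $(l,-n)$. In both cases it remains to note that for $c=1$ the bundle $E_\phi$ is semistable if and only if it is indecomposable.
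\end{proof}

Let $\mu(\phi)$ denote the smallest slope of an indecomposable summand of the bundle $Q$ in \eqref{cone-eq}.

\begin{lem}\label{codim-lem}
Let $Y\subset X$ be closed and irreducible, and let $\phi\in Y$ be general. Then $\codim Y\ge-\mu(\phi)$. If $Y\subset Z$, then also
$$\codim Y\ge n/t\qquad\text{and}\qquad\codim Y\ge-2\mu(\phi).$$
\end{lem}

\begin{proof}
By Lemma \ref{KS-lem}(ii) it is enough to bound $\delta(E)$, where $E$ is the cone of $\phi$. For every direct summand $E'$ of $E$ we have $\delta(E)\ge|\chi(E',E)|=|\deg E'|$. If $K\ne0$, then $\deg K\le-n/t$ by stability of $A$, so $\delta(E)\ge n/t$.

Let $Q'$ be an indecomposable summand of $Q$ of slope $\mu=\mu(\phi)$. Then $\delta(E)\ge|\mu|\rk Q'$. It remains to treat the case where $K\ne0$ and $Q'$ is a line bundle. Write $E=K[1]\oplus Q'\oplus E''$. The object $K[1]\oplus E''$ has rank $0$ and degree $-\mu$, so $|\chi(K[1],E'')|=|\mu|\rk K$. Therefore
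$$\delta(E)\ge|\chi(Q',E)|+|\chi(K[1],E'')|\ge2|\mu|.\qedhere$$
\end{proof}

\begin{lem}\label{nc-lem}
Assume that $t<n/2$. There is a $\mathbb G_m$-invariant open subset $X^\circ\subset X$, with complement of codimension $\ge3$, over which $D$ is a normal crossing divisor and $\nu$ is its normalization.
\end{lem}

\begin{proof}
Let $X^\circ$ consist of the $\phi\notin Z$ for which the zero divisor of $p(\phi)$ is reduced. Equivalently, $K=0$ and $T=\bigoplus\OO_{y_i}$ with distinct points $y_i$. We have $\codim Z\ge3$ by Lemma \ref{codim-lem}. Let $Y$ be a component of $X\setminus X^\circ$ not contained in $Z$. At its general point $\phi$, the bundle $Q$ has rank $1$ and $\codim Y\ge\deg T\ge2$.

Suppose that $\codim Y=2$. The sheaves $T$ form a flat family of subsheaves of the cokernels over a dense open subset of $Y$. So $T_\phi Y$ lies in the kernel of $X\to\Ext^1(T,Q)$, and equals it by dimension. By Lemma \ref{KS-lem}(i) this kernel surjects onto $\Ext^1(T,T)$. Then the family of sheaves $T$ over $Y$ is versal, and its general member is supported at two distinct points, a contradiction.

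Now let $\phi\in X^\circ$. Near $(y_i,\phi)$ the universal map is the direct sum of an isomorphism and a map $(g_i,f_i):\OO\to\OO^2$. We can assume that on $C\times\{\phi\}$ the function $g_i$ is a local parameter and $f_i$ vanishes. Thus the branch $g_i=f_i=0$ of $\wt D$ is smooth, and $\nu$ immerses it into $X$ as a hypersurface. The conormal vector of this hypersurface is the derivative of $f_i$ along $X$, which is the component of $\kappa_\phi$ in the line $\Ext^1(\OO_{y_i},Q)$. These components are linearly independent by Lemma \ref{KS-lem}(i).
\end{proof}

\subsection{Some homological tools}\label{tools-sec}

We will use the following three standard results.

\smallskip

(a) Let $\mathcal A\to\mathcal B$ be a map of vector bundles on a smooth variety, with $\rk\mathcal A-\rk\mathcal B=j\ge1$, which is surjective outside codimension $j+1$. Then the complex
$$0\to\det\mathcal A\ot(\det\mathcal B)^{-1}\to\bw^j\mathcal A\to\bw^{j-1}\mathcal A\ot\mathcal B\to\cdots\to\mathcal A\ot S^{j-1}\mathcal B\to S^j\mathcal B$$
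has homology only at the last term. Here the first map is given by the maximal minors, and the others are Koszul differentials (see \cite[Thm.\ A2.10]{E}).

\smallskip

(b) Let $J$ be a smooth projective curve. Consider a bounded complex on $J\times X$ with the term $M_b\ot R(-a_b)$ in homological degree $b$, where the $M_b$ are vector bundles on $J$ and the differentials are homogeneous. Its derived global sections are represented by a complex of graded free $R$-modules in which $H^q(J,M_b)\ot R(-a_b)$ is placed in homological degree $b-q$. The differential strictly lowers $b$, and the part lowering $b$ by one is the induced map on cohomology. One obtains this complex from the \v Cech complex by eliminating contractible summands (cf.\ \cite[Sec.\ 5.2]{W}).

\smallskip

(c) The acyclicity lemma of Peskine and Szpiro (see \cite[Lem.\ 20.11]{E}). Let $0\to U_m\to\cdots\to U_0$ be a complex of finitely generated modules over a noetherian local ring, with $\depth U_j\ge j$ for all $j$ (the zero module has infinite depth). If its homology in positive degrees has finite length, then this homology vanishes.

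\section{Proofs}

\subsection{Proof of Theorem C}

The bound on $\codim I$ is contained in Lemma \ref{codim-lem}. Set $P=H^1(C,B)$ and $P'=H^1(C,A)$. Both spaces have dimension $n$. Applying $H^1$ to the universal maps $A\xrightarrow{\phi}B\xrightarrow{p}\OO$, we get a complex
$$P'\ot R(-t-1)\xrightarrow{\ \sigma\ }P\ot R(-t)\xrightarrow{\ \pa\ }R.$$
By Serre duality, the image of $\pa$ is $I$.

\medskip

\noindent
{\bf Step 1. A quotient of the Koszul complex.}
Let $\gamma:H^1(\bw^2B)\to\bw^2P$ be dual to the exterior product $\bw^2H^0(B^\vee)\to H^0(\bw^2B^\vee)$. Let $U=\bigoplus_{j\ge0}U_j$ be the quotient of the exterior algebra of the $R$-module $P\ot R(-t)$ by the ideal generated by $\sigma(P')$ and $\im\gamma$.

We claim that the Koszul differential $\pa$ descends to $U$. Since $\pa\sigma=0$, we only have to look at $\pa\gamma$. By duality, this is, up to sign, the map on $H^1$ induced by the contraction $\iota_p:\bw^2B\to B$. Consider the map
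$$h:\bw^2B\simeq\bw^{t-1}B^\vee\ot\det B\xrightarrow{\ \we^{t-1}\phi^\vee\ }\bw^{t-1}A^\vee\ot\det A\simeq A.$$
Then $\iota_p=\pm\phi\circ h$. Indeed, by equivariance it suffices to check this identity of linear algebra for the standard inclusion $\kk^t\subset\kk^{t+1}$. There both sides kill $\bw^2\kk^t$ and send $v\we v_{t+1}$ to $\pm v$, where $v\in\kk^t$ and $v_{t+1}$ is the last basis vector. Hence $\pa\gamma=\pm\sigma\circ H^1(h)$, which proves the claim.

Thus $U$ is a dg-algebra with $U_0=R$ and $H_0(U)=R/I$. In particular, $I$ annihilates the homology of $U$.

\medskip

\noindent
{\bf Step 2. A presentation of $U_j$.}
Fix $j\ge1$. Let $J=\Pic^j(C)$, and let $\mathcal P$ be the universal line bundle on $C\times J$, normalized at a point of $C$. Let $\FM:D^b(C)\to D^b(J)$ be the Fourier-Mukai equivalence with kernel $\mathcal P$. It acts by $(\rk,\deg)\mapsto(\deg+j\rk,-\rk)$. So $\FM(\OO)$ is a bundle of rank $j$, and $\Theta=(\det\FM(\OO))^{-1}$ has degree $1$.

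Let $\Delta\subset C^j$ be the sum of all pairwise diagonals, and let $\Gamma\subset C^j\times J$ be the graph of the Abel-Jacobi map. For a basis $s_1,\ldots,s_j$ of $H^0(\xi)$, where $\xi\in J$, consider $\det(s_a(y_b))$. These determinants define a section of $\mathcal P^{\boxtimes j}\ot\Theta$ on $C^j\times J$, which is alternating under the symmetric group $S_j$. Its divisor is $\Delta\times J+\Gamma$ (this is the Frobenius-Stickelberger formula). Indeed, for distinct $y_b$ it vanishes exactly when $\xi\simeq\OO(\sum y_b)$, and the multiplicities equal $1$ because it has degree $j$ in $y_1$. Since $\Gamma$ has degree $1$ on the fibers of $C^j\times J\to C^j$, the derived direct image of $\OO(\Gamma)$ is $\OO_{C^j}$. Projecting to the two factors, we get an isomorphism
\begin{equation}\label{FM-eq}
R\Gamma\bigl(C^j,(W_1\boxtimes\cdots\boxtimes W_j)(\Delta)\bigr)\simeq R\Gamma\bigl(J,\FM(W_1)\ot\cdots\ot\FM(W_j)\ot\Theta\bigr).
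\end{equation}
It is functorial in the bundles $W_i$ and commutes with permutations up to the sign character. Since $\dim\Delta<j$, we also have functorial surjections
\begin{equation}\label{surj-eq}
H^1(W_1)\ot\cdots\ot H^1(W_j)\to H^j\bigl(C^j,(W_1\boxtimes\cdots\boxtimes W_j)(\Delta)\bigr).
\end{equation}

Take all $W_i$ equal to $B$. The $S_j$-invariants in $H^j(C^j,B^{\boxtimes j})$ form $\bw^jP$. The dual of \eqref{surj-eq} is the inclusion into $H^0(B^\vee)^{\ot j}$ of the sections vanishing on $\Delta$. An alternating tensor vanishes on $\Delta$ if and only if it is killed by the exterior product of the first two factors. It follows that
\begin{equation}\label{gen-eq}
\bw^jP\big/\bigl(\im\gamma\we\bw^{j-2}P\bigr)\simeq H^j\bigl(C^j,B^{\boxtimes j}(\Delta)\bigr)^{S_j}.
\end{equation}

If $j>m$, then $B\ot\xi$ has positive degree for $\xi\in J$, so $\FM(B)$ is a vector bundle. As $j\ge2$, \eqref{FM-eq} shows that the space \eqref{gen-eq} is zero. Thus $U_j=0$ for $j>m$.

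Let now $1\le j\le m$, and put $a=n-tj$. Since $t+1$ does not divide $n$, we have $a>j$. Then $\FM(A)=\hat A[-1]$ and $\FM(B)=\hat B[-1]$, where $\hat A$ and $\hat B$ are stable bundles with
$$(\rk,\deg)(\hat A)=(a,t),\qquad(\rk,\deg)(\hat B)=(a-j,t+1).$$
For $0\le b\le j$ set
$$M_b=\bw^b\hat A\ot S^{j-b}\hat B\ot\Theta.$$
The sign caused by the shifts cancels the sign in \eqref{FM-eq}, so the space \eqref{gen-eq} is $H^0(J,M_0)$. Now apply \eqref{FM-eq} and \eqref{surj-eq} to $(A,B,\ldots,B)$, and use functoriality with respect to $\phi:A\to B$. We see that the relations coming from $\sigma(P')\we\bw^{j-1}P$ generate the image of $H^0(\hat A\ot\hat B^{\ot(j-1)}\ot\Theta)\ot R$. The map from this module factors through its direct summand $H^0(M_1)\ot R$. Therefore
\begin{equation}\label{pres-eq}
U_j\simeq\coker\bigl(H^0(M_1)\ot R(-tj-1)\to H^0(M_0)\ot R(-tj)\bigr),
\end{equation}
where the map is induced by the universal map $\hat\phi:\hat A\to\hat B$ on $J\times X$.

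\medskip

\noindent
{\bf Step 3. The minimal resolution of $U_j$.}
The cokernel of $\hat\phi$ at a point $(\xi,\phi)$ is $H^1(Q\ot\xi)$. It vanishes for all $\xi$ if $\mu(\phi)>-j$, and for all but finitely many $\xi$ if $\mu(\phi)=-j$. Consider a component of the support of $\coker\hat\phi$, with image $Y\subset X$. If it is generically finite over $Y$, then $\codim Y\ge j$ by Lemma \ref{codim-lem}. Otherwise it equals $J\times Y$, and the same lemma gives $\codim Y\ge j+1$. So $\hat\phi$ is surjective outside codimension $j+1$.

We have $[B]-[A]=[\OO]$ in $K_0(C)$, hence $\det\hat A\ot(\det\hat B)^{-1}\simeq\Theta^{-1}$. Twisting the complex of Sec.\ \ref{tools-sec}(a) by $\Theta$, we get a resolution
\begin{equation}\label{EN-eq}
0\to\OO_J\ot R(-n)\to M_j\ot R(-tj-j)\to\cdots\to M_1\ot R(-tj-1)\to M_0\ot R(-tj)
\end{equation}
of the sheaf $S^j(\coker\hat\phi)$. In characteristic $0$ the bundle $M_b$ is semistable. Its rank is $\binom ab\binom{a-b-1}{j-b}$, and its slope is
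$$\frac{bt}{a}+\frac{(j-b)(t+1)}{a-j}+1=\frac{n(a-b)}{a(a-j)}>0.$$
Therefore $H^1(M_b)=0$ and
$$h^0(M_b)=\frac na\cdot\frac{a!}{b!\,(j-b)!\,(a-j)!}=N_j\binom jb.$$

Apply Sec.\ \ref{tools-sec}(b) to \eqref{EN-eq}. We get a complex consisting of
\begin{equation}\label{terms-eq}
\begin{gathered}
R(-tj-b)^{N_j\binom jb}\ \text{ in degree } b,\ \ 0\le b\le j,\\
H^1(\OO_J)\ot R(-n)\ \text{ in degree } j,\qquad H^0(\OO_J)\ot R(-n)\ \text{ in degree } j+1.
\end{gathered}
\end{equation}
It computes the cohomology of a sheaf, so it is exact in positive homological degrees. Its last differential takes values in $H^0(M_j)\ot R(-tj-j)$ and is given by the maximal minors of $\hat\phi$. The complex is minimal, because $tj+j<n$. For $j\ge2$ it resolves $U_j$, by \eqref{pres-eq}. For $j=1$ we drop the summand $H^1(\OO_J)\ot R(-n)$ and obtain the minimal resolution
\begin{equation}\label{U1-eq}
0\to R(-n)\to P'\ot R(-t-1)\xrightarrow{\ \sigma\ }P\ot R(-t)\to U_1\to0.
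\end{equation}

For $2\le j\le m$ the Hilbert series of $U_j$ is thus $N_jz^{tj}(1-z)^{j-n}$. In particular, the support of $U_j$ has codimension exactly $j$.

\medskip

\noindent
{\bf Step 4. The complex $U$ is a resolution of $R/I$.}
Suppose not, and let $\fp$ be a minimal prime in the support of $\bigoplus_{j>0}H_j(U)$. By Step 1, the corresponding subvariety $Y$ lies in $Z$. Let $\phi\in Y$ be general, and let $1\le j\le m$. We claim that
\begin{equation}\label{depth-eq}
\depth (U_j)_\fp\ge j.
\end{equation}
If $\mu(\phi)<-j$, then $\codim Y\ge2j+1$ by Lemma \ref{codim-lem}, while $\pd U_j\le j+1$. So \eqref{depth-eq} follows from the Auslander-Buchsbaum formula.

If $\mu(\phi)\ge-j$, then the maximal minors of $\hat\phi$ do not vanish identically on $J\times\{\phi\}$. Hence the last differential in the resolution of $U_j$ is a split injection at $\fp$, and $\pd(U_j)_\fp\le j$. If $\mu(\phi)=-j$, or if $j=1$, then $\codim Y\ge2j$ by Lemma \ref{codim-lem}, and \eqref{depth-eq} follows again. Finally, if $\mu(\phi)>-j$ and $j\ge2$, then $\hat\phi$ is surjective along $J\times\{\phi\}$, so $(U_j)_\fp=0$.

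Now the acyclicity lemma shows that $U_\fp$ has no homology in positive degrees, a contradiction.

\medskip

\noindent
{\bf Step 5. The Betti numbers.}
By Step 4 there is a spectral sequence of graded vector spaces
$$E^1_{j,b}=\Tor_b^R(U_j,\kk)\Longrightarrow\Tor^R_{j+b}(R/I,\kk),$$
with $d^r:E^r_{j,b}\to E^r_{j-r,b+r-1}$. It vanishes in internal degrees $>n$. In internal degrees $<n$ the space $E^1_{j,b}$ is concentrated in degree $tj+b$, while the target of $d^r$ is concentrated in the smaller degree $tj+b-(t-1)r-1$. So all differentials vanish in this range. Since $N_1=n$, this accounts for all the terms in Theorem C except $G_{2m+1}$.

In internal degree $n$ the nonzero terms are the lines $E^1_{j,j+1}$ for $1\le j\le m$ and $E^1_{j,j}$ for $2\le j\le m$. It remains to show that $d^1:E^1_{j,j}\to E^1_{j-1,j}$ is nonzero in this degree for $2\le j\le m$. Then only $E^1_{m,m+1}$ survives, and it gives $G_{2m+1}$.

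All generators in the minimal resolutions of $U_j$ and $U_{j-1}$ have degree $\le n$. Hence the map in question is dual to the degree $-n$ part of
$$\pa^*:\Ext^j_R(U_{j-1},R)\to\Ext^j_R(U_j,R).$$
The resolution of $U_{j-1}$ ends with $R(-n)$ in homological degree $j$, so the source of $\pa^*$ is generated in degree $-n$. Thus it suffices to show that $\pa^*\ne0$. Localize at a prime $\fp$ of height $j$ in the support of $U_j$. Then $(U_{j+1})_\fp=0$, so $(U_j)_\fp\to(U_{j-1})_\fp$ is injective by Step 4. Since $R_\fp$ has global dimension $j$, the map $\pa^*_\fp$ is surjective. Its target is nonzero, because $(U_j)_\fp$ is a nonzero module of finite length. \qed

\subsection{Proof of Theorem B}

Let $\Om$ be the matrix from Lemma \ref{lift-lem}.

Assume that $c\ge2$. The sequence in (i) is a complex, and its maps have ranks $c$, $n-c$, $c$ outside $\Sigma$. By Lemma \ref{crit-lem} we have $\codim\Sigma\ge3$. So the complex is exact by the Buchsbaum-Eisenbud criterion \cite[Thm.\ 20.9]{E}, as in Fisher's argument for $k=1$. It is minimal since $e\ge2$.

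Assume now that $c=1$, and let $t=\min(l,n-1-l)<n/2$. By Lemma \ref{model-lem} we can use the notation of Sec.\ \ref{AB-sec} and of the proof of Theorem C, with $F$ a reduced equation of $D$.

First we resolve the module $\wt S=H^0(\wt D,\OO)$. The scheme $\wt D$ is finite over $D\setminus Z$, so it has codimension $2$ in $C\times X$. Hence $\OO_{\wt D}$ has the Hilbert-Burch resolution
$$0\to A\ot R(-t-1)\to B\ot R(-t)\to\OO_C\ot R.$$
By Sec.\ \ref{tools-sec}(b), the cohomology of $\OO_{\wt D}$ is computed by a complex
$$P'\ot R(-t-1)\xrightarrow{(\sigma,*)}P\ot R(-t)\oplus R\xrightarrow{(\pa,0)}R$$
in cohomological degrees $-1,0,1$. This gives an exact sequence
\begin{equation}\label{S-eq}
0\to P'\ot R(-t-1)\to\ker(\pa)\oplus R\to\wt S\to0.
\end{equation}
By Theorem C, $\ker(\pa)$ is the module of syzygies of a minimal system of generators of $I$, and it lives in degrees $\ge t+1$. By \eqref{U1-eq}, $\sigma$ is injective in degree $t+1$. So the first map in \eqref{S-eq} stays injective after tensoring with $\kk$. It follows that the minimal free resolution of $\wt S$ has the form
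\begin{equation}\label{Sres-eq}
0\to G_{2m+1}\to\cdots\to G_3\to R\oplus G_2.
\end{equation}
At a prime of height $\ge3$ the first term of \eqref{S-eq} has depth $\ge3$, and the second, being reflexive, has depth $\ge2$. So $\wt S$ has depth $\ge2$ there. Hence $\wt S=H^0(X^\circ,\nu_*\OO_{\wt D})$, where $X^\circ$ is as in Lemma \ref{nc-lem}.

Next we pass to logarithmic forms (cf.\ \cite{Sa}). On $X^\circ$ we have the residue sequence of a normal crossing divisor,
$$0\to T^*_X\to T^*_X(\log D)\to\nu_*\OO_{\wt D}\to0.$$
Since $X\setminus X^\circ$ has codimension $\ge3$, we have $H^1(X^\circ,\OO)=0$. So the reflexive module $\Lambda=H^0(X^\circ,T^*_X(\log D))$, graded by $\deg dx_i=1$, fits into an exact sequence
$$0\to\bigoplus_iR\,dx_i\to\Lambda\to\wt S\to0.$$
The connecting map $\Tor_1^R(\wt S,\kk)\to\kk(-1)^n$ vanishes, because $G_3$ is generated in degrees $\ge3$. Furthermore, contraction with $\Eu$ splits off the free summand $R\cdot dF/F$ of $\Lambda$, generated in degree $0$. Using \eqref{Sres-eq}, we conclude that $\Lambda_0=\Lambda/(R\cdot dF/F)$ has a minimal free resolution
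$$0\to G_{2m+1}\to\cdots\to G_3\to R(-1)^n\oplus G_2,$$
where $R(-1)^n$ corresponds to the generators $dx_i$.

Finally, we claim that contraction with $\Om$ gives an isomorphism
\begin{equation}\label{log-eq}
\Lambda_0(-n)\simeq\ker\bigl(\nabla:R(-n+1)^n\to R\bigr).
\end{equation}
Both modules are reflexive, so it suffices to construct the isomorphism over $X^\circ\setminus\Sigma$, whose complement has codimension $\ge2$. There $F$ is part of a local coordinate system, so
$$T^*_X(\log D)/(\OO\cdot dF/F)\simeq T^*_X/(\OO\cdot dF).$$
By Lemma \ref{lift-lem}, $\Om$ maps this bundle isomorphically onto the kernel of $dF:T_X\to\OO$. This proves \eqref{log-eq}. The forms $dx_i$ go to the columns of $\Om$ up to sign, and we obtain the resolution in (ii).

The module $G_2$ is generated in degree $2t$ and has rank $n(n-2t-1)/2$. It vanishes exactly when $l=(n-1)/2$, that is, when $k=1$. \qed

\begin{rmk}\label{log-rem}
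The proof shows that for $c=1$ the ring $\wt S$ is the normalization of $R/(F)$, with the resolution \eqref{Sres-eq}. Thus the hypersurface $F=0$ is normal if and only if $k=1$. It also gives a recipe for the additional syzygies. For $g\in\wt S$ of degree $2t$, choose forms $g_i\in R$ representing the elements $g\cdot\pa F/\pa x_i$, which lie in $R/(F)$. Then $\sum g_i\,dx_i/F$ is a logarithmic form with residue $g$, and the corresponding syzygy is $F^{-1}\Om\cdot(g_1,\ldots,g_n)^T$.
\end{rmk}

\subsection{Proof of Theorem A}

In view of Lemma \ref{lift-lem} and Theorem B, only the uniqueness of $\Om$ remains to be proved. Let $\Om'$ be a skew-symmetric matrix of quadratic forms with $\nabla\Om'=0$. By Theorem B its columns are linear combinations of the columns of $\Om$ with constant coefficients. Transposing, we get $\Om'=u\Om$ for a constant matrix $u\in\End(X)$. Then $\nabla u\Om=0$, so on $X\setminus\Sigma$ the rows of $\nabla u$ are combinations of the rows of $\nabla$. The coefficients are regular functions of degree $0$, hence constants. Thus
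\begin{equation}\label{us-eq}
\nabla u=s\nabla\qquad\text{for some } s\in\End(H),\ \text{ where } H=H^0(C,L).
\end{equation}
Since $\nabla$ has no constant syzygies, $s$ determines $u$. So it is enough to show that $s$ is a scalar, and we may assume that $c\ge2$.

Let $\mathcal Z\subset\End(H)$ be the algebra of all $s$ for which \eqref{us-eq} has a solution $u$. In terms of the symmetric $e$-linear form associated with $F$, this equation reads
\begin{equation}\label{pol-eq}
F(u\phi_1,\phi_2,\ldots,\phi_e)=sF(\phi_1,\phi_2,\ldots,\phi_e).
\end{equation}
Recall that $e\ge2$ and that $F$ is dominant. Given two solutions $(u,s)$ and $(u',s')$, we can compute $F(u\phi_1,u'\phi_2,\ldots)$ in two ways, and we get $ss'=s's$. So $\mathcal Z$ is commutative.

Let $\tau$ be the translation by a point of $C[c]$. Since $\tau^*L\simeq L$, there is a line bundle $\xi$ of degree $0$ with $\tau^*W\ot\xi\simeq W$ and $\tau^*W'\ot\xi\simeq W'$. This gives a linear automorphism of $X$, which $F$ intertwines with a lifting of $\tau$ to the theta group of $L$. Hence the theta group normalizes $\mathcal Z$. If $\mathfrak n$ is the nilradical of $\mathcal Z$, then $\mathfrak nH$ is a proper invariant subspace of the irreducible representation $H$. So $\mathfrak n=0$, and $\mathcal Z$ is spanned by its primitive idempotents, of which there are at most $c$.

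Suppose that there is a primitive idempotent $s\ne1$, and let $H_1=sH$. By \eqref{pol-eq} we have $F(u\phi)=sF(\phi)$, and the image of $dF_{u\phi}$ lies in $H_1$. Thus a general element of $H_1$ is a critical value of $F$. By Lemma \ref{crit-lem}(ii) its divisor is not reduced. By Bertini's theorem, the base divisor of the linear system $H_1$ has a multiple point. This divisor is invariant under the stabilizer of $s$ in $C[c]$, which has order at least $c^2/c=c$ and acts freely on $C$. So its degree is at least $2c$, which is impossible since $\deg L=c$. Hence $\mathcal Z=\kk$. \qed

\begin{rmk}
Let $c=1$. The construction of $\Om_F$ in Lemma \ref{lift-lem} applies to any bivector on $\P X$ that annihilates the conormal vectors of the hypersurface $F=0$ at its smooth points. By Theorem A, every such bivector is a multiple of $q_{n,k}(C)$. For $q_{5,1}(C)$, compare \cite[Prop.\ 5.3]{Pym}.
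\end{rmk}

\end{document}
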